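# Hausdorff dimension of the fractal diffusion coefficient of a periodic chain of maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the piecewise linear map of slope $a>2$ for which Klages and Dorfman reported a fractal diffusion coefficient. They computed this coefficient from the decay rate $\gamma_L(a)$ on a ring of $L$ cells. In the limit $L=\infty$ its graph is known to have dimension one. We prove that for every sufficiently large finite $L$ the graph has Hausdorff dimension greater than one over every interval, and we determine its dimensions exactly. The local box dimension is $1+\gamma_L(a)/\ln a$, which is itself a fractal function of the slope. For odd $L$ the Hausdorff dimension has the same value. For even $L$ it is strictly smaller and is given by a variational formula.

## I. INTRODUCTION

Klages and Dorfman [1,2] found numerically that the diffusion coefficient of a simple chaotic map is a highly irregular function of the slope. They estimated a dimension $1+\Delta d$ for its graph, with $0<\Delta d\le10^{-2}$, and conjectured that this dimension varies along the curve. Groeneveld and Klages [3] derived an exact formula for the diffusion coefficient $D(a)$ of the infinite chain. Box counting based on that formula suggested a "fractal fractal dimension" [4], which Koza [5] attributed to logarithmic corrections. Keller, Howard and Klages [6] then proved that $D(a)$ has modulus of continuity $O(\delta\ln^2\delta)$. Its graph therefore has box and Hausdorff dimension one.

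The curves of Refs. [1,2] were, however, computed on finite rings. We show that for the finite ring both claims of Ref. [2] are true: the dimension exceeds one, and it varies from point to point.

Two other results are close to ours. Suzuki [7] proved that non-leading eigenvalues of $\beta$-maps are non-differentiable in $\beta$ and studied their Hölder exponents. Gaspard, Claus, Gilbert and Dorfman [8] found the dimension $1+Dk^2/\lambda+\dots$, with $\lambda$ the Lyapunov exponent, for hydrodynamic modes of wave number $k$. Those modes are curves attached to one fixed system. We know of no earlier determination of the Hausdorff dimension of an eigenvalue's graph over parameter space for such maps.

Section II reduces the decay rate to a scalar equation. Section III develops a symbolic dynamics for the slope. Section IV states and proves the main theorem. Two calculations are deferred to the appendices.

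### The deterministic model

The map of Ref. [2] can be written as
$$M_a(m+y)=m+ay,\qquad m\in\mathbb Z,\quad -\tfrac12<y\le\tfrac12 ,$$
where $m$ labels the cell. Let $P_{a,L}$ be its Frobenius–Perron operator on the space BV of functions of bounded variation on the ring $\mathbb R/L\mathbb Z$. The decay rate and the diffusion coefficient of the ring are
$$\gamma_L(a)=-\ln\sup\{|\lambda|:\lambda\in\operatorname{spec}P_{a,L},\ \lambda\ne1\},\qquad D_L(a)=\Big(\frac L{2\pi}\Big)^2\gamma_L(a).\tag{1}$$

We fix a compact interval $I=[a_-,a_+]\subset(2,\infty)$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such factors. In Sec. II and the appendices the constants depend only on $I$. Elsewhere they may also depend on $L$ and on objects already fixed.

## II. SOLUTION OF THE FROBENIUS–PERRON EQUATION

### A. Digits and the secular function

For a bounded integer sequence $\omega=(\omega_1,\omega_2,\dots)$ define its *tails* in base $a$ and its partial sums by
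$$y_n=\sum_{j\ge1}\omega_{n+j}a^{-j},\qquad N_n=\omega_1+\dots+\omega_n\qquad(n\ge0).$$
We call $y_0$ the *value* of $\omega$. Let $\Sigma_a$ be the set of sequences with $|y_n|\le\frac12$ for all $n$. Since $y_n=ay_{n-1}-\omega_n$, the digits obey $|\omega_n|\le(a+1)/2$. The points $N_n+y_n$ form an orbit of $M_a$, except that a half-integer may be assigned to either adjacent cell.

A *critical sequence* of $a$ is a sequence $\kappa\in\Sigma_a$ with value $\frac12$. The set $\mathcal K$ of all such pairs $(a,\kappa)$ with $a\in I$ is compact. The recursion for the tails gives
$$1-2\sum_{n\ge1}\kappa_nz^n=(1-az)Y(z),\qquad Y(z)=2\sum_{n\ge0}y_nz^n,\qquad |Y(z)-1|\le\frac{|z|}{1-|z|}.\tag{2}$$
Put
$$s_k(N)=\frac{\sin k(N-\frac12)}{\sin(k/2)},\qquad F(\kappa,k,z)=\sum_{n\ge0}s_k(N_n)z^n ,$$
with $s_0(N)=2N-1$. At $k=0$, the function $-(1-z)F$ equals the left side of Eq. (2). Up to normalization, $F$ is a kneading determinant, or the consistency function of Ref. [3]. We derive the properties that we need.

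### B. The decay rate

**Proposition 1.** *There is $L_0$ such that the following holds for $L\ge L_0$, with $k=2\pi/L$ and $s=s_k$.*

*(i) The eigenvalue $1$ of $P_{a,L}$ is simple, and the invariant density lies between $c/L$ and $C/L$.*

*(ii) $\gamma_L(a)=\ln(az(a))$, where $z(a)\in(1/a,1/2)$ is continuous on $I$ and solves $F(\kappa,k,z(a))=0$ for every critical sequence $\kappa$ of $a$.*

*(iii) $\gamma_L(a)=D(a)k^2+O(k^4)$ uniformly on $I$, and $D(a)\ge c$.*

*(iv) For $(a,\kappa),(a',\kappa')\in\mathcal K$,*
$$|a-a'|\asymp\Big|\sum_n(\kappa_n-\kappa_n')a^{-n}\Big|,\qquad |z(a)-z(a')|\asymp\Big|\sum_n\big(s(N_n)-s(N_n')\big)z(a)^n\Big| .\tag{3}$$

*Proof.* **Step 1: Bloch modes.** Let $q=e^{ik}$. The space BV splits into the $L$ subspaces of functions $m+y\mapsto q^{-m}f(y)$, with $k\in(2\pi/L)\mathbb Z$ modulo $2\pi$. On each of them $aP_{a,L}$ acts as
$$T_kf(y)=\sum_{e\in\mathbb Z}q^ef\Big(\frac{y+e}a\Big),\qquad|y|\le\tfrac12,$$
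where $f$ vanishes outside $[-\frac12,\frac12]$. We consider $T_k$ for all real $k$.

**Step 2: Reduction to rank one.** Let $\theta_t=\mathbf 1_{[0,t]}$ for $t\ge0$ and $\theta_t=-\mathbf 1_{[t,0]}$ for $t<0$. If $at=e+t'$ with $e\in\mathbb Z$ and $|t|,|t'|\le\frac12$, then
$$T_k\theta_t=q^e\theta_{t'}+\frac{q^e-1}{q-1}\,u,\qquad u=\theta_{1/2}-q\,\theta_{-1/2}.\tag{4}$$
For any critical sequence set
$$v=\sum_{n\ge0}z^n\big(q^{N_n}\theta_{y_n}-q^{1-N_n}\theta_{-y_n}\big).$$
Since $(q^N-q^{1-N})/(q-1)=s_k(N)$, Eq. (4) yields
$$(1-zT_k)v=-(1-z)F(\kappa,k,z)\,u .\tag{5}$$
Pointwise $|v-u|\le|z|/(1-|z|)$ and $|u|=1$. Hence every zero of $F$ in $|z|<\frac12$ gives an eigenvalue $1/z$ of $T_k$.

For the converse, write $f=\int\theta_t\,d\zeta(t)$ with a complex measure $\zeta$ on $[-\frac12,\frac12]\setminus\{0\}$. This representation is unique, and $\|\zeta\|$ is an equivalent norm on BV. In Eq. (4) take for $e=e(t)$ the integer nearest to $at$, with ties resolved towards zero. Then $T_k=A+u\otimes\Lambda$, where $\|A\|\le1$ and $\Lambda$ is a bounded functional. For the critical sequence generated by this rule, $v=(1-zA)^{-1}u$. By Eq. (5), $1-z\Lambda(v)=-(1-z)F$. So for $|z|<1$ the operator $1-zT_k$ is invertible unless this $F$ vanishes, and a simple zero gives a simple eigenvalue.

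**Step 3: Location of the zeros.** Fix $r\in(1/a_-,1/2)$. By Eq. (2), at $k=0$ the only zero in $|z|\le r$ is the simple zero $1/a$, and $|F|\ge c$ on $|z|=r$. The corresponding eigenfunction $v$ satisfies $|v-1|\le1/(a-1)<1$.

For small complex $k$, the function $F$ is analytic in $(k,z)$, even in $k$, and continuous in $\kappa$. By Rouché's theorem there is $k_0$ such that for $|k|\le k_0$ it has exactly one zero $z(a,k)$ in $|z|\le r$. For real $k$ this zero is real, and its reciprocal is the only spectral point of $T_k$ of modulus at least $1/r$. It is therefore independent of the choice of $\kappa$, and it is continuous in $a$ because $\mathcal K$ is compact. Cauchy's estimates give
$$\ln(az(a,k))=D(a)k^2+O(k^4),$$
uniformly in $a$, and this expansion can be differentiated in $k$. Its coefficient is continuous, and by standard perturbation theory it is the diffusion coefficient of the infinite chain [9].

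Appendix A shows that $D(a)>0$, and that $T_k$ has no eigenvalue of modulus at least $a$ if $q\ne1$. After decreasing $k_0$, the zero $z(a,k)$ thus increases with $|k|$ on $0\le|k|\le k_0$. By compactness, $F$ has no zero in $|z|\le(1+c)/a$ for $k_0\le|k|\le\pi$. For large $L$ the second eigenvalue of $P_{a,L}$ therefore comes from $k=\pm2\pi/L$. This proves (i)–(iii), with $z(a)=z(a,2\pi/L)$.

The first relation in (iv) is Eq. (2) for $(a',\kappa')$ at $z=1/a$. For the second, note that $F(\kappa',k,z)/(z-z(a'))$ has no zeros in $|z|\le r$. It is bounded above and below on the boundary, hence also inside. Evaluate it at $z=z(a)$ and use $F(\kappa,k,z(a))=0$. ∎

The eigenfunction $v$ jumps only at integers and on the images of the critical points. At a Markov slope it is thus a step function on the Markov partition, and Eq. (1) is exactly the quantity obtained from the transition matrices of Ref. [2]. For example, $N_n=n$ at $a=3$ gives $1/z=1+2\cos k$.

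From now on $L\ge L_0$, and we take $L_0>2(a_++2)$.

## III. SYMBOLIC DYNAMICS OF THE SLOPE

### A. Admissible words

**Lemma 1.** *Let $2<a_0<a$ and $\eta=(a-a_0)(a-2)/(2a(a-1))$. All tails in base $a$ of a sequence in $\Sigma_{a_0}$ have modulus at most $\frac12-\eta$. If two such sequences first differ at place $i$, their values in base $a$ differ by at least $2\eta a^{-i}$.*

*Proof.* Let $y_n$ be the tails in base $a_0$. Substituting $\omega_j=a_0y_{j-1}-y_j$ gives
$$\sum_{j\ge1}\omega_ja^{-j}=\frac{a_0}ay_0-\Big(1-\frac{a_0}a\Big)\sum_{j\ge1}y_ja^{-j}.$$
The modulus of the right side is at most $\frac12-\eta$. The same holds for shifted sequences, and the second claim follows. ∎

Consequently $\Sigma_{a_0}=\bigcap_{a>a_0}\Sigma_a$, and $\Sigma_{a_0}$ has at most $Ca^n$ words of length $n$ for each $a>a_0$. It has at least $a_0^n$ such words, because each codes a set of length at most $a_0^{-n}$. Its topological entropy is therefore $\ln a_0$.

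**Definition 1.** A word $w$ is *full* for $a$ if $w\omega\in\Sigma_a$ for every $\omega\in\Sigma_a$.

Concatenations of full words are full, and infinite concatenations belong to $\Sigma_a$. If all tails of $w0^\infty$ have modulus at most $\frac12-\eta$, then $w0^p$ is full as soon as $2^{-p}\le2\eta$. We fix $p$ such that $(\pm1)0^p$ are full for all $a\in I$. The *connectors*
$$\xi_j=(10^p)^j\,0^{(p+1)(L-j)},\qquad0\le j<L,$$
are full, have a common length, and have digit sum $j$. A word is *closed* if its digit sum is divisible by $L$.

**Lemma 2.** *For each $\eta>0$ there is $g=g(\eta,I)$ with the following property. If $a\in I$, $\omega\in\Sigma_a$, and $|y_j|\le\frac12-\eta a^{j-n}$ for $0\le j\le n$, then $\omega_1\dots\omega_n$ extends by $g$ digits to a full word.*

*Proof.* Iterate an open interval under $M_a$. As long as it contains no integer, it contains at most one half-integer, and we keep the longer piece. Its length grows by a factor of at least $a/2>1$ per step, so it eventually contains an integer. Hence the values of eventually zero sequences with all tails in $(-\frac12,\frac12)$ are dense in $[-\frac12,\frac12]$.

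Choose finitely many such sequences whose values are $\eta/4$-dense. For nearby slopes their tails remain in $(-\frac12,\frac12)$ and their values are $\eta/2$-dense. By compactness of $I$ and padding with zeros, we obtain $g$ such that for all $a\in I$ and $|y|\le\frac12$ there is a full word $w'$ of length $g$ with all values of $w'\omega'$, $\omega'\in\Sigma_a$, within $\eta$ of $y$. Take $y=y_n$. Replacing the digits after place $n$ by $w'\omega'$ changes $y_j$ by at most $\eta a^{j-n}$. ∎

### B. Prescribing the critical orbit

**Lemma 3.** *Let $J\subset I$ be an open interval and $a_-\le a_1<\inf J$. There is a closed word $\tau$ such that, for every $\omega\in\Sigma_{a_1}$, the sequence $\tau\omega$ is critical for some $a(\omega)\in J$.*

*Proof.* Let $x_n(a)=M_a^n(\frac12)$. On an interval of slopes where $x_1,\dots,x_{n-1}$ avoid half-integers, $x_n$ is a polynomial. We have $x_1'=\frac12$ and $x_n'\ge ax_{n-1}'-\frac12$, so
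$$x_n'\ge a^{n-1}\frac{a-2}{2(a-1)}.$$
Start from $J$. As long as $x_n$ takes no integer value, it takes at most one half-integer value, and we keep the longer piece of the interval. The lengths are at least $2^{-n}|J|$ and $a_->2$, so this process stops. We obtain $a_*\in J$ with a critical sequence $w0^\infty$ whose tails $y_n$, $n\ge1$, lie in $(-\frac12,\frac12)$.

Put $\tau=w0^m\xi_j$, with $j$ chosen to close the word. By Eq. (2), the value of $w0^\infty$ in base $a$ crosses $\frac12$ at $a_*$. The value of $\tau\omega$ differs from it by at most $2^{-m}$. For large $m$ it thus equals $\frac12$ at some $a(\omega)\in J$, which is close to $a_*$ uniformly in $\omega$. The other tails starting inside $w$ remain in $(-\frac12,\frac12)$. The later ones are tails of $0^m\xi_j\omega\in\Sigma_{a_1}\subset\Sigma_{a(\omega)}$. ∎

Write $S_z(\omega)=\sum_{n\ge1}s(N_n)z^n$, and let $S_z(w)$ be the corresponding finite sum for a word $w$. For closed $w$,
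$$S_z(w\omega)=S_z(w)+z^{|w|}S_z(\omega).\tag{6}$$
Suppose $\omega,\omega'\in\Sigma_{a_1}$ first differ at place $i$. Put $a=a(\omega)$ and $a'=a(\omega')$. Then Eq. (3) and Lemma 1 give
$$|a-a'|\asymp a^{-i},\qquad|z(a)-z(a')|\asymp|S_{z(a)}(\omega)-S_{z(a)}(\omega')|.\tag{7}$$
Since $s(0)=-1$ and $s(1)=1$, we also have for closed $w$
$$S_z(w10^\infty)-S_z(w0^\infty)=\frac{2z^{|w|+1}}{1-z}.\tag{8}$$
In particular, $z(a)$ is constant on no interval.

### C. Itineraries on the ring

Let $X_a$ be the subshift of cell sequences $m_n=m_0+N_n\bmod L$, with $\omega\in\Sigma_a$ and arbitrary $m_0$. Because $L>a+1$, the cells determine the digits. Let $\Pi$ be the factor map $(m_n)\mapsto(s(m_n))$. For an invariant probability measure $\mu$ on $X_a$, write $h(\mu)$ for its entropy and $h_\Pi(\mu)$ for the entropy of its image under $\Pi$. Both are affine and upper semicontinuous in $\mu$, and $\max h=\ln a$.

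Fix $a_0<a_1$ in $I$. To a word $m_0\dots m_n$ of $X_{a_0}$ with digits $w$ we assign the *block*
$$\xi_{m_0}\,w\,w'\,\xi_j .\tag{9}$$
Here $ww'$ is full for $a_1$, by Lemmas 1 and 2, and $j$ closes the word. Blocks are full for $a_1$ and have a common length $\ell=n+O(1)$. Started in cell $0$, the block visits $m_0,\dots,m_n$ at fixed times.

## IV. FRACTAL DIMENSIONS: RESULTS

Define
$$d_L(a)=1+\frac{\gamma_L(a)}{\ln a},\tag{10}$$
$$\delta_L(a)=\frac1{\ln a}\,\max_\mu\Big[h(\mu)+\gamma_L(a)\min\Big\{1,\frac{h_\Pi(\mu)}{\ln a-\gamma_L(a)}\Big\}\Big],\tag{11}$$
where $\mu$ runs over the invariant probability measures on $X_a$. Let $\Gamma(J)$ be the graph of $D_L$ over $J$.

**Theorem.** *For every compact interval $I\subset(2,\infty)$ there is $L_0$ such that the following holds for all $L\ge L_0$. Let $J$ be any open interval whose closure lies in the interior of $I$.*

*(a) The box dimension exists, and*
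$$\dim_B\Gamma(J)=\sup_Jd_L,\qquad\dim_H\Gamma(J)=\sup_J\delta_L .$$
*As $J$ shrinks to a point $a\in J$, these dimensions tend to $d_L(a)$ and $\delta_L(a)$.*

*(b) If $L$ is odd, then $\delta_L(a)=d_L(a)>1$.*

*(c) If $L$ is even, then*
$$1<1+\Big(1-\frac{2(a+2)}L\Big)\frac{\gamma_L(a)}{\ln a}\le\delta_L(a)<d_L(a),$$
*and $1<\dim_H\Gamma(J)<\dim_B\Gamma(J)$.*

The graph of $D_L$ is a bi-Lipschitz image of the graph of $z$, so we work with the latter. It suffices to prove the local statements in (a) at each interior point $a_0$ of $I$. The formulas for $J$ then follow from a finite cover of $\bar J$ and the continuity of $d_L$, or from countable stability of $\dim_H$. Below, $\epsilon>0$ is small, $A=a_0-\epsilon$, and $Z$ is the supremum of $z$ over $J_\epsilon=(a_0-\epsilon,a_0+\epsilon)$. Note that $AZ>1$.

### A. Box dimension

The critical sequences of slopes in $J_\epsilon$ have at most $C(a_0+2\epsilon)^n$ prefixes of length $n$. By Eq. (3), the part of the graph belonging to one prefix lies in a rectangle of width $CA^{-n}$ and height $CZ^n$. It is covered by $C(AZ)^n$ squares of side $A^{-n}$. The upper box dimension is thus at most $\ln[(a_0+2\epsilon)AZ]/\ln A$, which tends to $d_L(a_0)$.

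For the lower bound, take $a_0<a_1<a_0+\epsilon$ and apply Lemma 3 to an interval with closure in $(a_1,a_0+\epsilon)$. Let $Z_0=\inf_{J_\epsilon}z$. There are at least $a_0^{ni}$ concatenations $w$ of $i$ blocks (9).

By Eqs. (7) and (8), the slopes $a(w0^\infty)$ and $a(w10^\infty)$ differ by at most $Ca_0^{-i\ell}$, while their $z$-values differ by at least $cZ_0^{i\ell}$. By continuity, the graph between them meets at least $c(a_0Z_0)^{i\ell}$ squares of the grid of mesh $a_0^{-i\ell}$. The slopes $a(w0^\infty)$ are $c(a_0+\epsilon)^{-i\ell}$-separated, so each square is counted at most $C(1+\epsilon/a_0)^{i\ell}$ times. The lower box dimension is therefore at least
$$\frac n\ell+\frac{\ln(a_0Z_0)-\ln(1+\epsilon/a_0)}{\ln a_0}.$$
Letting $n\to\infty$ and then $\epsilon\to0$ gives $d_L(a_0)$.

### B. Hausdorff dimension: upper bound

We use the weighted variational principle of Feng and Huang [10], which extends the formula of Kenyon and Peres [11] for self-affine sets. Let $b_1>0$ and $b_2\ge0$. A *weighted cylinder of order $n$* prescribes the first $\lceil b_1n\rceil$ symbols of a sequence and the first $\lceil(b_1+b_2)n\rceil$ symbols of its image under $\Pi$. The principle implies that, for
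$$\beta>\max_\mu\,[\,b_1h(\mu)+b_2h_\Pi(\mu)\,],$$
the subshift has covers by weighted cylinders of arbitrarily large orders $n_j$ with $\sum_je^{-\beta n_j}$ arbitrarily small.

Fix $t\in[0,1]$. Apply this to $X_{a_0+\epsilon}$ with
$$\alpha=\frac{\ln(1/Z)}{\ln A},\qquad b_1=\frac1{\ln A},\qquad b_2=\frac{t(1-\alpha)}{\ln(1/Z)} .$$
Consider the slopes in $J_\epsilon$ whose critical itineraries lie in one weighted cylinder of order $n$. By Eq. (3), their part of the graph lies in a rectangle of width $Ce^{-n}$ and height $Ce^{-n(\alpha+t(1-\alpha))}$. This rectangle is covered by $Ce^{n(1-t)(1-\alpha)}$ squares of side $e^{-n}$. Hence
$$\dim_H\Gamma(J_\epsilon)\le(1-t)(1-\alpha)+\max_\mu\,[\,b_1h(\mu)+b_2h_\Pi(\mu)\,].$$

Let $\epsilon\to0$. Limit points of the maximizing measures are carried by $\bigcap_\epsilon X_{a_0+\epsilon}=X_{a_0}$, and the entropies are upper semicontinuous. With $\gamma=\gamma_L(a_0)$, the local Hausdorff dimension is thus at most
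$$\frac1{\ln a_0}\max_\mu\Big[h(\mu)+\gamma\Big(1-t+t\,\frac{h_\Pi(\mu)}{\ln a_0-\gamma}\Big)\Big].$$
The bracket is affine in $t$, and affine and upper semicontinuous in $\mu$. By the minimax theorem [12], minimizing over $t$ gives $\delta_L(a_0)$.

### C. Hausdorff dimension: lower bound

We use Hochman's theorem [13, Theorem 1.1]. Consider finitely many maps $x\mapsto\varrho x+x_j$ with $0<\varrho<1$, chosen with probabilities of Shannon entropy $H$. Suppose that the images of $0$ under distinct $i$-fold compositions are at least $c^i$ apart for every $i$. Then the self-similar measure has dimension $\min\{1,H/\ln(1/\varrho)\}$. By Ref. [14], this is also its local dimension almost everywhere.

Applying this theorem to the projection of a diagonal self-affine set is an idea from Ref. [15]. Here the contraction ratio varies along the graph. We therefore pass to an estimate at one scale which survives perturbation, in the spirit of Ref. [16].

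Fix an invariant measure $\mu$ on $X_{a_0}$, and take $a_0<a_1<a_0+\epsilon$.

**Step 1: A separated self-similar measure.** The numbers $s(N)$ form a finite subset of $\mathbb Z[q]$, where $q=e^{2\pi i/L}$. The continuous function $z$ is not constant on $(a_1,a_0+\epsilon)$. So this interval contains a slope $a_2$ with $z_1=z(a_2)=P/Q$, where $P$ is an integer and $Q$ is a prime that divides the norm of no nonzero difference $s(N)-s(N')$.

Let $\Delta=\sum_{j\le j_0}\zeta_jz_1^j$, where the $\zeta_j$ are such differences and $\zeta_{j_0}\ne0$. The algebraic integer $Q^{j_0}\Delta$ is congruent to $\zeta_{j_0}P^{j_0}$ modulo $Q$. Its norm is therefore a nonzero integer. It has at most $L$ conjugates, each of modulus at most $CQ^{j_0}$. Hence
$$|\Delta|\ge c\,Q^{-Lj_0}.\tag{12}$$

Choose $n$ with $n/\ell\ge1-\epsilon$, and give the block (9) the probability $\mu[m_0\dots m_n]$. A random block then has entropy at least $(1-\epsilon)\ell\,h(\mu)$. Its *image word* $(s(N_1),\dots,s(N_\ell))$ has entropy at least $(1-\epsilon)\ell\,h_\Pi(\mu)$.

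Let $\omega$ be a concatenation of independent random blocks. By Eq. (6), the law $\nu$ of $S_{z_1}(\omega)$ is self-similar for the maps $x\mapsto z_1^\ell x+S_{z_1}(w)$, with one map for each image word. Equation (12) is the separation required by Hochman's theorem. So the local dimension of $\nu$ is almost everywhere at least
$$\sigma=\min\Big\{1,\frac{(1-\epsilon)h_\Pi(\mu)}{\ln(1/z_1)}\Big\}.$$
If there is only one image word, then $\sigma=0$ and this is trivial.

**Step 2: An estimate that is stable in $z$.** Let $B=\max|s|$, so that $|S_z|\le B$ for $0<z\le\frac12$. Put $h'=(1-\epsilon)h(\mu)-\epsilon$. Let $w$ be the initial word of $\omega$ of length $R$, where $R$ is a multiple of $\ell$. With probability tending to one as $R\to\infty$, it satisfies
$$\operatorname{Prob}(w)\le\tfrac12e^{-Rh'},\qquad\nu\{x:|x-S_{z_1}(w)|\le(3B+3)z_1^R\}\le\tfrac12\vartheta,\qquad\vartheta=z_1^{R(\sigma-\epsilon)}.$$
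The first bound is the law of large numbers. The second follows from Step 1, because $|S_{z_1}(\omega)-S_{z_1}(w)|\le Bz_1^R$.

Fix $R$ so that the set $W$ of these words has probability at least $\frac12$. Let $\mathsf p$ be the conditional distribution on $W$. Then $\mathsf p(w)\le e^{-Rh'}$. Moreover, for all $z$ in a neighbourhood $U$ of $z_1$ and all real $x$,
$$\mathsf p\{w:|S_z(w)-x|\le(B+1)z^R\}\le\vartheta .\tag{13}$$
Indeed, $W$ is finite, so for $z$ near $z_1$ any two words $w,w'$ in this set satisfy $|S_{z_1}(w)-S_{z_1}(w')|\le(2B+3)z_1^R$. Every sequence beginning with $w'$ then has its $S_{z_1}$ within $(3B+3)z_1^R$ of $S_{z_1}(w)$.

Let $\mathbb P=\mathsf p^{\mathbb N}$, regarded as a measure on $\Sigma_{a_1}$. If $|S_z(w\omega)-x|\le z^{iR}$ with $i\ge1$, then by Eq. (6) the word $w$ lies in the set (13), and $S_z(\omega)$ is within $z^{(i-1)R}$ of a number determined by $w$ and $x$. Induction gives
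$$\mathbb P\{\omega:|S_z(\omega)-x|\le z^{iR}\}\le\vartheta^i\qquad(z\in U,\ x\in\mathbb R,\ i\ge0).\tag{14}$$

**Step 3: A measure on the graph.** Apply Lemma 3 to an interval $J\ni a_2$ with $\bar J\subset(a_1,a_0+\epsilon)$ and $z(J)\subset U$. Transport $\mathbb P$ to the graph by $\omega\mapsto(a(\omega),z(a(\omega)))$.

Fix $\omega$ and put $z=z(a(\omega))$. Suppose that the point of $\omega'$ is within distance $r$ of the point of $\omega$. By the first relation in Eq. (7), $\omega'$ shares with $\omega$ its first $j$ words from $W$, where
$$jR=\frac{\ln(1/r)}{\ln(a_0+\epsilon)}+O(1).$$
By the second relation and Eq. (6), the sums $S_z$ of the two remaining sequences differ by at most $Crz^{-jR}$. This is at most $z^{iR}$ for an integer $i$ with
$$iR=\ln(1/r)\Big[\frac1{\ln(1/z)}-\frac1{\ln(a_0+\epsilon)}\Big]+O(1).$$
The bracket is positive because $z>1/a(\omega)$. By independence and Eq. (14), the ball has mass at most $e^{-jRh'}\vartheta^i$. This is at most $Cr^\beta$, where
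$$\beta=\frac{h'}{\ln(a_0+\epsilon)}+(\sigma-\epsilon)\ln(1/z_1)\Big[\frac1{\ln(1/z)}-\frac1{\ln(a_0+\epsilon)}\Big].$$

As $\epsilon\to0$, both $z$ and $z_1$ tend to $z(a_0)$, and $\ln(1/z(a_0))=\ln a_0-\gamma_L(a_0)$. So $\beta$ tends, uniformly in $\omega$, to the expression maximized in Eq. (11). By the mass distribution principle, the graph over every neighbourhood of $a_0$ has Hausdorff dimension at least $\delta_L(a_0)$. This completes the proof of (a).

### D. Odd and even chains

Two different cells have $s(m)=s(m')$ exactly when
$$m+m'\equiv\frac L2+1\pmod L.\tag{15}$$
For odd $L$ this has no solution, so $h_\Pi=h$. A measure with $h(\mu)=\ln a$ then gives $\delta_L=d_L$, which proves (b).

Let $L$ be even. Take a measure of maximal entropy on $\Sigma_a$ and an independent, uniformly distributed $m_0$. The resulting invariant measure has $h(\mu)=\ln a$. The pair $(m_0,s(m_1))$ leaves at most two possibilities for $m_1$. By Eq. (15) it leaves two only if $2m_0\equiv L/2+1-e$ for an integer $e$ with $|e|\le a+1$. This holds for at most $2(a+2)$ cells. The chain rule for entropy gives
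$$h_\Pi(\mu)\ge\ln a-\frac{2(a+2)\ln2}L\ge\Big(1-\frac{2(a+2)}L\Big)\ln a ,$$
and the lower bound in (c) follows.

Equality $\delta_L(a)=d_L(a)$ would require a measure with $h(\mu)=\ln a$ and $h_\Pi(\mu)\ge\ln a-\gamma_L(a)$. Appendix B shows that $h(\mu)=\ln a$ forces
$$h_\Pi(\mu)\le\ln a-c/L,\tag{16}$$
with $c$ depending only on $I$. Since $\gamma_L=O(L^{-2})$, equality is impossible once $L_0$ is large enough.

Finally, $\delta_L$ is upper semicontinuous, being a local dimension. It attains its maximum on $\bar J$, and this maximum is smaller than $\max_{\bar J}d_L$. This proves (c). ∎

## V. SUMMARY

### A. Conclusions

(1) On every sufficiently long ring, the diffusion coefficient computed in Refs. [1,2] has a graph of Hausdorff dimension greater than one over every subinterval of $I$.

(2) The local dimension is itself fractal. By Eqs. (1) and (10), the graph of $d_L$ is a bi-Lipschitz image of the graph of $D_L$. Thus $d_L(a)$ equals the local box dimension of its own graph at $a$, and for odd $L$ also its local Hausdorff dimension. In particular it is constant on no interval.

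(3) Hausdorff and box dimension agree exactly when $L$ is odd. For even $L$, the reflection (15) is a symmetry of the ring, and it makes different critical orbits contribute identically to the secular function.

(4) For either parity, Proposition 1 and the Theorem give
$$\delta_L(a)=1+\frac{4\pi^2D(a)}{L^2\ln a}+O(L^{-3}).$$
The dimension tends to the value one found in Ref. [6], and the rate of approach determines $D(a)$.

### B. Outlook

We have not estimated $L_0$, so the Theorem is not asserted for a particular length such as the value $L=100$ used in Ref. [1]. It would be useful to make $L_0$ explicit, and to find the exact order of $d_L-\delta_L$ for even $L$, which is positive and $O(L^{-3})$. The escape rate with absorbing boundaries needs a different argument, since the Bloch decomposition is then unavailable.

## APPENDIX A: NONDEGENERACY OF THE DIFFUSIVE MODE

Let $\tilde M(y)=ay-e(y)$ be the reduced map on $[-\frac12,\frac12]$. Its invariant density $\rho$ is proportional to the eigenfunction $v$ at $k=0$, so it is bounded above and below.

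The function $f_0=\rho^{-1}\sum_{n\ge1}(T_0/a)^n(e\rho)$ belongs to BV. The standard martingale formula for the variance [9] reads
$$2D=\int(e+f_0-f_0\circ\tilde M)^2\rho\,dy .$$
Thus $D=0$ implies $f_0\circ\tilde M=f_0+e$.

Next suppose $T_kf=\chi f$ with $f\ne0$ and $|\chi|\ge a$. Integrating $|\chi||f|\le T_0|f|$ gives $|\chi|=a$ and $T_0|f|=a|f|$. Hence $|f|$ is proportional to $\rho$. Equality in the triangle inequality shows that $f_1=f/\rho\in\mathrm{BV}$ satisfies $f_1\circ\tilde M=(a/\chi)q^ef_1$.

In either case, the essential variation of $f_j$ on an open branch of $\tilde M$ equals its variation on the image of that branch. Since $a>2$, these open images cover $(-\frac12,\frac12)$ at least twice. So $\operatorname{Var}f_j\ge2\operatorname{Var}f_j$, and $f_j$ is constant. The digits $0$ and $1$ both occur. This is a contradiction in the first case and forces $q=1$ in the second.

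## APPENDIX B: LOSS OF ENTROPY ON EVEN CHAINS

We prove Eq. (16). By ergodic decomposition we may assume that $\mu$ is ergodic, with $h(\mu)=\ln a$.

**Step 1: Identification of $\mu$.** Each tail admits at most two next digits. The sequences with value $\pm\frac12$ thus have at most $2\cdot2^n$ prefixes of length $n$. Since $h(\mu)>\ln2$, the Shannon–McMillan–Breiman theorem shows that they have measure zero. Hence $\mu$ is a nonatomic invariant measure of the map on the ring, and the cells form a generating partition.

We apply the usual argument for $g$-measures [17]. Let $\rho$ be the invariant density on the ring and $G=\rho/(a\,\rho\circ M_a)$. Then $G$ sums to one over the preimages of a point, and $\int\ln G\,d\mu=-\ln a=-h(\mu)$. By the equality case of Jensen's inequality, $G$ gives the conditional probabilities of the preimages under $\mu$. For $f\in\mathrm{BV}$, Proposition 1 now yields
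$$\int f\,d\mu=\int\rho^{-1}P_{a,L}^n(\rho f)\,d\mu\longrightarrow\int f\rho\,dx .$$
So $\mu$ has density $\rho$, which lies between $c/L$ and $C/L$.

**Step 2: Counting full words.** Consider the points $y$ with $|\tilde M^jy|>\frac12-\eta a^{j-n}$ for some $0\le j\le n$. By the bounds on the invariant density, they have Lebesgue measure at most $C\eta$. Choose $\eta$ so that this is at most $\frac12$. The remaining points use at least $a^n/2$ words of length $n$. By Lemma 2, there are at least $ca^n$ full words of each length $n\ge g$.

**Step 3: Exchanging two words.** Let $w_+=10^p(-1)0^p$, and put
$$m_*=\tfrac{L+2}4,\quad w_-=(-1)0^p10^p\qquad\text{if }L\equiv2\pmod4,$$
$$m_*=\tfrac L4,\quad w_-=0^{2p+2}\qquad\text{if }L\equiv0\pmod4 .$$
Both $w_+$ and $w_-$ are full, with length $g'=2p+2$ and digit sum zero. By Eq. (15), they have the same image under $\Pi$ when started in cell $m_*$.

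Cut the first $ng'$ digits into $n$ segments of length $g'$. Let $E_i$ be the event that the first $i$ segments form a full word which ends in cell $m_*$, and that segment $i+1$ is $w_+$ or $w_-$. Each full word, with the appropriate starting cell and followed by $w_\pm$, codes an interval of length $a^{-(i+1)g'}$. Steps 1 and 2 give $\mu(E_i)\ge c/L$ for $ig'\ge g$.

Condition on $E_i$, on $m_0$, and on all other segments. By fullness, the alternatives $w_+$ and $w_-$ code sets of equal length. Each therefore has conditional probability at least $c$, and they have the same image under $\Pi$. It follows that the entropy of segment $i+1$, given $m_0$, the other segments and the $\Pi$-image of $m_0\dots m_{ng'}$, is at least $c/L$. Conditioning on less can only increase entropy, so the chain rule gives
$$H(m_0,\dots,m_{ng'})-H\big(s(m_0),\dots,s(m_{ng'})\big)\ge(n-g)\,\frac cL .$$
Dividing by $ng'$ and letting $n\to\infty$ proves Eq. (16).
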